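\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\def\ov{\overline}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\C{\mathbb C}\def\F{\mathbb F}
\def\cP{\mathcal P}\def\cR{\mathcal R}\def\cA{\mathcal A}
\def\Hom{\operatorname{Hom}}\def\Ext{\operatorname{Ext}}
\def\codim{\operatorname{codim}}\def\im{\operatorname{Im}}
\def\eps{\varepsilon}\def\menos{\backslash}
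\def\Hm{H^{\ov m}}

\title{Witt bordism with arbitrary coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Intersection homology can be taken with coefficients in any abelian group $G$, and no universal coefficient theorem compares the results. Each $G$ therefore has its own Witt spaces, the pseudomanifolds on which the two middle perversities agree, and its own bordism groups. P.~Siegel computed these groups for $G=\Q$, and G.~Friedman studied the case of a field.

We compute them for every abelian group. Besides Siegel's invariant, each direct summand $\Z/p^r$ of $G$ provides an invariant with values in a Witt group of $\F_p$. These invariants are complete and independent, and toric varieties generate all the bordism groups. For the spaces which are Witt for all coefficients, among which are the complex projective varieties, infinitely many of the invariants are invisible over fields. The proof regards intersection homology as a coherent functor of the coefficients. It produces one allowable polyhedron which carries a Lagrangian for infinitely many coefficient rings at once, so that a single surgery suffices.
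\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

With intersection homology, Goresky and MacPherson extended the intersection form of a manifold, and hence the signature, to singular spaces \cite{GM1}. One of their motivations was Sullivan's problem of finding singular spaces whose bordism is governed by the signature. Siegel solved it in \cite{Siegel}. He introduced the Witt spaces and proved that, in positive dimensions, the Witt class of their rational intersection form is a complete bordism invariant.

Intersection homology accepts any abelian group $G$ as coefficients. Its simplexes $\sigma\colon\Delta\to X$ are selected by the inequalities
\begin{equation}\label{equa:key}
\dim\sigma^{-1}S\leq \dim\Delta-\codim S+\ov p(\codim S),
\end{equation}
one for each singular stratum $S$. Chataur, Saralegi-Aranguren and Tanr\'e prove in \cite{CST} that, for any coefficients, the left-hand side may be read as the polyhedral dimension. Allowability is then a property of a polyhedron mapped to $X$, whatever its triangulation and whatever the chains that it carries. The dependence on $G$ is nevertheless intricate. A chain whose boundary is not allowable can become a cycle modulo an integer, and the universal coefficient theorem fails \cite{GS}. Thus Sullivan's problem has to be asked again for each $G$.

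A pseudomanifold is called \emph{$G$-Witt} if $\Hm_j(L;G)=0$ for each link $L$ of even dimension $2j$, where $\ov m$ is the lower middle perversity. We denote by $\Omega^G_n$ the bordism group of compact oriented PL $G$-Witt spaces of dimension $n$. Siegel's theorem is the computation of $\Omega_*^\Q$. Witt spaces modulo~2 were considered by Goresky \cite{Goresky} and by Goresky and Pardon \cite{GP}. Friedman extended Siegel's computation to all fields \cite{FrK}, up to an ambiguity in characteristic two \cite{Fr2}. We do not know of any computation beyond the case of one field.

Let $A(G)$ be the set of prime powers $q>1$ such that $\Z/q$ is a direct summand of $G$. Recall that $G$ is \emph{bounded} if some non-zero integer annihilates it. The Witt group of symmetric bilinear forms over a field $K$ is denoted by $W(K)$.

\begin{maintheorem}
Let $G$ be any abelian group. Set $W_G=0$ if $G$ is bounded and $W_G=W(\Q)$ otherwise. Then $\Omega_0^G=\Z$, the group $\Omega_n^G$ is zero for $n$ odd and for $n=2$, and, for $j\geq 1$,
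$$
\Omega^G_{4j}\cong W_G\oplus\bigoplus_{p^r\in A(G)}W(\F_p),
\qquad
\Omega^G_{4j+2}\cong\bigoplus_{2^r\in A(G)}\Z/2 .
$$
All these groups are generated by projective toric varieties with quotient singularities.
\end{maintheorem}

For a field, these are the groups of Siegel and Friedman, the ambiguous one being $\Z/2$. The purpose of the statement lies in the other coefficients. A space is Witt for a direct sum exactly when it is Witt for each summand, so the theorem also covers any \emph{family} of coefficient groups or modules. The smallest class obtained in this way consists of the spaces which are Witt for all coefficients. It contains all the pseudomanifolds with strata of even codimension, in particular the complex projective varieties. Its bordism groups are, for $j\geq1$,
\begin{equation}\label{equa:universal}
\Omega^{\rm all}_{4j}\cong W(\Q)\oplus\bigoplus_{p}\bigoplus_{r\geq1}W(\F_p),
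\qquad
\Omega^{\rm all}_{4j+2}\cong\bigoplus_{r\geq 1}\Z/2 .
\end{equation}
The summands with $r\geq2$ are not detected by any field. For instance, we exhibit a toric threefold which bounds a space that is Witt over all fields simultaneously, but which bounds no $\Z/4$-Witt space.

\smallskip
Siegel's method is to represent an isotropic class by an irreducible cycle, to collapse a regular neighborhood of this cycle and to iterate. We keep his ideas of irreducible cycles and of coning off a neighborhood. The difficulty is that a surgery permitted for one coefficient group is in general forbidden for another, while a single compact bordism has to serve infinitely many of them.

We therefore work with the whole functor $M\mapsto \Hm_k(X;M)$, where $\dim X=2k$. This functor is \emph{coherent} in the sense of Auslander \cite{Auslander}. When the invariants of $X$ vanish, we find a finitely generated subfunctor which is Lagrangian for all the relevant coefficients (Proposition~\ref{prop:lagrangian}). We also prove that any finitely generated subfunctor is the image of the top homology of one allowable polyhedron (Proposition~\ref{prop:realization}). A regular neighborhood of this polyhedron cuts $X$ into two pieces, and both can be coned off.

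\smallskip
Two comments delimit the result. The $\Z$-Witt condition is weaker than the condition of Goresky and Siegel for duality over $\Z$, which also restricts the torsion of odd-dimensional links. The bordism of the latter spaces was computed by Pardon \cite{Pardon} and is not considered here. Secondly, our spaces and bordisms are PL, as in \cite{Siegel,FrK,Pardon}. We make no claim on the bordism of general CS sets.

\smallskip
\paragraph{\bf Outline of the paper}
Section~\ref{sec:background} gathers the background on Witt spaces and Witt groups. Coherent functors are the subject of Section~\ref{sec:coherent}. In Section~\ref{sec:forms}, we define the invariants and reduce an arbitrary group $G$ to families of rings $\Q$ and $\Z/q$. The geometric half of the surgery occupies Section~\ref{sec:polyhedra} and the algebraic half Section~\ref{sec:lagrangian}. The generators are built in Section~\ref{sec:toric}, and Section~\ref{sec:proof} completes the proof.

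\smallskip
\paragraph{\bf Notation}
The letters $G$ and $M$ denote abelian groups, $p$ a prime and $q>1$ a prime power. We set $\Z/0=\Z$ and $M[d]=\{x\in M\mid dx=0\}$. We write $\Z_{(p)}$, $\Z_p$ and $\Z/p^\infty$ for the localization of $\Z$ at $p$, its completion and the Pr\"ufer group. A \emph{test ring} is one of the rings $\Q$, $\Z/q$. The length of a module is denoted by $\ell$. All pseudomanifolds are oriented. In dimension $2k$, we set $\eps=(-1)^k$.

%%%%%%%%%%%%%%%%%%%%
\section{Background}\label{sec:background}

\subsection{Intersection homology}
A \emph{pseudomanifold} of dimension $n$ is a polyhedron which is a union of $n$-simplexes, each $(n-1)$-simplex being a face of exactly two of them. A pseudomanifold with boundary is a pair $(W,\partial W)$ such that $W\menos\partial W$ and $\partial W$ are pseudomanifolds and $\partial W$ is collared. The boundary is empty unless it is mentioned.

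A \emph{stratification} is a filtration by closed subpolyhedra, without strata of codimension one, such that each point of a singular stratum of codimension $c$ has a neighborhood which is filtered PL homeomorphic to $\R^{n-c}\times \mathring{\mathtt c}L$. Here $\mathring{\mathtt c}L$ is the open cone on a compact stratified pseudomanifold $L$, the \emph{link}. Stratifications exist, and any two have a common refinement. The singular set is denoted by $\Sigma$.

We use the perversities $\ov t(c)=c-2$, $\ov m(c)=\lfloor (c-2)/2\rfloor$ and $D\ov m=\ov t-\ov m$. The groups $H_*^{\ov p}(X;M)$ can be computed from singular chains subject to \eqref{equa:key}, from PL chains, or from the simplicial chains of the barycentric subdivision of a triangulation adapted to the strata. These identifications are natural in $M$; see \cite{CST,King} and \cite[Sections 3.3, 5.3, 5.4]{FriedmanBook}.

We also use Deligne's complex of sheaves $\cP_{\ov p}(M)$, obtained from the constant sheaf $M$ on $X\menos\Sigma$ by successive direct images and truncations $\tau_{\leq\ov p(c)}$. We need the following properties \cite{GM2,Borel,FrSing}. (They are often stated for $M$ finitely generated, and the construction commutes with filtered colimits in $M$.)

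\begin{enumerate}[(D1)]
\item For $V\subset X$ open, $H_c^{n-i}(V;\cP_{\ov p}(M))\cong H_i^{\ov p}(V;M)$, naturally in $V$ and $M$.
\item Let $\iota\colon S\to X$ be a singular stratum of codimension $c$. The cohomology sheaves of $\iota^*\cP_{\ov p}(M)$ and $\iota^!\cP_{\ov p}(M)$ are locally constant. They lie in degrees $\leq\ov p(c)$ and $\geq \ov p(c)+2$ respectively. Together with the restriction to $X\menos\Sigma$, these conditions characterize $\cP_{\ov p}(M)$.
\item Let $\cA$ be a bounded complex whose stalks lie in degrees $\leq 0$ on $X\menos\Sigma$ and in degrees $\leq\ov p(c)$ on the strata of codimension $c$. In the derived category, any morphism $\cA\to M$ defined on $X\menos\Sigma$ has a unique extension $\cA\to\cP_{\ov p}(M)$.
\item Up to canonical isomorphism, $\cP_{\ov p}(M)$ is unchanged by a refinement of the stratification.
\end{enumerate}

\subsection{Witt spaces}
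\begin{definition}
A pseudomanifold is \emph{$G$-Witt} if $\Hm_j(L;G)=0$ for each link $L$ of dimension $2j$. A pseudomanifold with boundary is $G$-Witt if its interior is. If $\cR$ is a set of test rings, \emph{$\cR$-Witt} means $R$-Witt for all $R\in\cR$. The bordism groups of compact oriented such spaces are denoted by $\Omega_n^G$ and $\Omega_n^\cR$.
\end{definition}

The $G$-Witt condition says that $\cP_{\ov m}(G)\to\cP_{D\ov m}(G)$ is an isomorphism, so it does not depend on the stratification. It passes to open subsets and to links, and it holds for $X\times\R$ if, and only if, it holds for $X$. The next statement is immediate from the definition.

\begin{lemma}\label{lem:cone}
Let $X$ be a compact $G$-Witt space of dimension $n>0$. The closed cone on $X$ is $G$-Witt if $n$ is odd, or if $n=2k$ and $\Hm_k(X;G)=0$.
\end{lemma}

\subsection{Witt groups}\label{subsec:witt}
Let $R$ be a test ring. The functor $\Hom_R(-,R)$ is exact and preserves lengths. A \emph{form} over $R$ is a finitely generated module $V$, not necessarily free, with an $\eps$-symmetric bilinear map $b\colon V\times V\to R$ inducing an isomorphism $V\cong\Hom_R(V,R)$. A submodule $\Lambda$ is \emph{isotropic} if $\Lambda\subset\Lambda^\perp$ and \emph{Lagrangian} if $\Lambda=\Lambda^\perp$. Forms modulo those having a Lagrangian constitute the Witt group $W^\eps(R)$. We recall the following facts from \cite{MH,QSS}.

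\begin{itemize}
\item If $\Lambda$ is isotropic, then $\Lambda^\perp/\Lambda$ is a form with the same Witt class as $V$.
\item Over a field, a form whose class is zero has a Lagrangian.
\item There is an isomorphism $W^\eps(\F_p)\cong W^\eps(\Z/p^r)$, given by $(V,b)\mapsto(V,p^{r-1}b)$. We use it as an identification.
\item The groups $W^+(\Q)=W(\Q)$ and $W^+(\F_p)=W(\F_p)$ are generated by the forms $\langle a\rangle$ of rank one, and $W(\F_p)$ is a finite 2-group. The groups $W^-(\Q)$ and $W^-(\F_p)$, $p$ odd, are zero. Finally $W^\pm(\Z/2^r)=\Z/2$, the class of $V$ being $\ell(V)$ modulo~2.
\end{itemize}

For $q=p^r$, we denote by $\partial_q\colon W(\Q)\to W(\F_p)$ the residue homomorphism \cite[Chapter IV, \S1]{MH} given, for $u$ prime to $p$, by
\begin{equation}\label{equa:residue}
\partial_q\langle p^vu\rangle=\langle u\rangle \text{ if $r-v$ is odd},\qquad \partial_q\langle p^vu\rangle=0\text{ if $r-v$ is even}.
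\end{equation}

%%%%%%%%%%%%%%%%%%%%
\section{Intersection homology as a functor of the coefficients}\label{sec:coherent}

\begin{definition}
A functor $F$ from abelian groups to abelian groups is \emph{coherent} if there are a homomorphism $u\colon A\to B$ of finitely generated groups and a natural exact sequence
$$\Hom(B,M)\xrightarrow{u^*}\Hom(A,M)\to F(M)\to0.$$
\end{definition}

Thus $F(M)=0$ means that every homomorphism $A\to M$ factors through $u$. Kernels and cokernels of natural transformations between coherent functors are coherent \cite{Auslander}. A coherent functor commutes with direct sums and filtered colimits, and $F(M\otimes M')=F(M)\otimes M'$ for $M'$ torsion free. It sends pure exact sequences to exact sequences, since they are filtered colimits of split ones.

\begin{proposition}\label{prop:coherent}
If $X$ is a compact pseudomanifold, the functor $M\mapsto H_i^{\ov p}(X;M)$ is coherent.
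\end{proposition}

\begin{proof}
Use simplicial chains $C_*$, and let $C'_i\subset C_i$ be generated by the allowable simplexes. The intersection $i$-chains with coefficients in $M$ form the kernel of
$C'_i\otimes M\to (C_{i-1}/C'_{i-1})\otimes M$. This is a coherent functor of $M$, and the homology of a complex of coherent functors is coherent.
\end{proof}

The pairing $(x,y)\mapsto xy/q\in\Q/\Z$ identifies $\Z/q$ with its Pontryagin dual. Any homomorphism $\varphi\colon\Z/q\to\Z/q'$ thus has a \emph{transpose} $\varphi^t\colon\Z/q'\to\Z/q$. For $r\leq s$, the standard injection $\Z/p^r\to\Z/p^s$ and the reduction $\Z/p^s\to\Z/p^r$ are transposes of each other.

\begin{definition}\label{def:selfdual}
A coherent functor $F$ is \emph{self-dual at $p$} if, for $r$ in some infinite set, the finite groups $F(\Z/p^r)$ have perfect pairings to $\Q/\Z$ for which $F(\varphi)$ and $F(\varphi^t)$ are always adjoint.
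\end{definition}

\begin{lemma}\label{lem:coherent}
Let $F$ be a coherent functor.
\begin{enumerate}[\rm i)]
\item If $F(\Q)=0$, there is an integer $e\neq 0$ which annihilates $F(M)$ for every $M$.
\item If $F(G)=0$ for some unbounded group $G$, then $F(\Q)=0$.
\item We have $F(\Z/p^r)=0$ for all large $r$ if, and only if, $F(\Z_{(p)})=F(\Z/p^\infty)=0$.
\item If $F$ is self-dual at $p$, the conditions $F(\Z_{(p)})=0$ and $F(\Z/p^\infty)=0$ are equivalent.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u\colon A\to B$ present $F$. The equality $F(\Q)=0$ means that $u\otimes\Q$ is injective.

i) By clearing denominators in a rational retraction, and multiplying by the order of the torsion of $A$, we get $v\colon B\to A$ such that $vu=e\,{\rm id}_A$ with $e\neq0$.

ii) Suppose that $a\in\ker u$ has infinite order, and choose $f\colon A\to\Z$ with $f(a)\neq0$. For each $g\in G$, the map $x\mapsto f(x)g$ factors through $u$. Hence $f(a)g=0$, and $G$ is bounded.

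iii) Inverse limits of finite groups being exact, we have
\begin{equation}\label{equa:limits}
F(\Z/p^\infty)=\varinjlim F(\Z/p^r),\qquad F(\Z)\otimes\Z_p=F(\Z_p)=\varprojlim F(\Z/p^r).
\end{equation}
As $F(\Z)$ is finitely generated, the second group vanishes exactly when $F(\Z_{(p)})=F(\Z)\otimes\Z_{(p)}$ does. This gives the direct implication.

For the converse, write $A=A'\oplus A''$ with $A'$ free and $A''$ finite. A homomorphism $A\to\Z/p^r$ which is zero on $A''$ lifts to $\Z_{(p)}$, so it factors through $u$. There are finitely many homomorphisms $A\to\Z/p^\infty$ which are zero on $A'$. Each of them factors through a map $B\to\Z/p^\infty$, whose image is finite. For $r$ large, all these images lie in $\Z/p^r$. Any homomorphism $A\to\Z/p^r$ is a sum of two homomorphisms of these two kinds, whence $F(\Z/p^r)=0$.

iv) The limits \eqref{equa:limits} can be taken over the infinite set of Definition~\ref{def:selfdual}. The second one is then the Pontryagin dual of the first.
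\end{proof}

In particular, a coherent functor which vanishes on all the groups $\Z/q$ vanishes on $\Z$, and therefore on every group. So a space which is Witt for all test rings is Witt for all coefficients.

%%%%%%%%%%%%%%%%%%%%
\section{Intersection forms}\label{sec:forms}

\subsection{Products and duality}
Let $X$ be a pseudomanifold of dimension $n$, not necessarily compact. If $\ov p+\ov p'\leq\ov t$, Properties (D2) and (D3) give a unique morphism
\begin{equation}\label{equa:product}
\cP_{\ov p}(M)\otimes^L_\Z\cP_{\ov p'}(M')\to\cP_{\ov t}(M\otimes M')
\end{equation}
extending the obvious one on $X\menos\Sigma$. The augmentation of $H_0^{\ov t}(X;M)$ defines a \emph{trace} $H_c^n(X;\cP_{\ov t}(M))\to M$. For $n=2k$, we obtain the intersection pairing
$$b\colon \Hm_k(X;M)\otimes \Hm_k(X;M')\to M\otimes M'.$$
By the uniqueness in (D3), it is natural in $M$ and $M'$, it is $\eps$-symmetric, and it does not depend on the stratification. As it is a product in cohomology with compact supports, it is compatible with inclusions of open subsets, and it vanishes on two classes coming from disjoint open subsets. For a test ring $R$, we denote by $b_R$ the pairing on $\Hm_k(X;R)$, with values in $R\otimes R=R$.

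The following duality is that of \cite{GM2} when $R$ is a field. We check that the usual proof applies to $\Z/q$.

\begin{proposition}\label{prop:duality}
For a test ring $R$, the product and the trace give isomorphisms
$$H^i(X;\cP_{D\ov m}(R))\cong\Hom_R(\Hm_i(X;R),R).$$
\end{proposition}

\begin{proof}
Set $I=\Q$ if $R=\Q$. If $R=\Z/q$, set $I=\Q/\Z$ and embed $R$ in $I$ by $x\mapsto x/q$. Let $a$ be the map from $X$ to a point and $\mathbb D=R\mathcal Hom(-,a^!I)[-n]$. Up to a shift, this is Verdier duality over $\Q$ in the first case, and Verdier duality over $\Z$ on complexes with finite stalks in the second. So it exchanges $\iota^*$ and $\iota^!$ for the inclusion $\iota$ of a stratum.

Since $I$ is injective, on a stratum of codimension $c$ it transforms a local system placed in degree $j$ into a local system placed in degree $c-j$. Therefore $\iota^*\mathbb D\cP_{\ov m}(R)$ lies in degrees $\leq c-\ov m(c)-2=D\ov m(c)$, and $\iota^!\mathbb D\cP_{\ov m}(R)$ lies in degrees $\geq D\ov m(c)+2$. By (D2), the complex $\mathbb D\cP_{\ov m}(R)$ is isomorphic to $\cP_{D\ov m}(R)$.

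The product and the trace give a morphism $\cP_{D\ov m}(R)\to\mathbb D\cP_{\ov m}(R)$. It is an isomorphism on $X\menos\Sigma$, hence everywhere by (D3). It remains to take cohomology and to use (D1).
\end{proof}

Let now $X$ be compact and $R$-Witt. Proposition~\ref{prop:duality} shows that $\Hm_i(X;R)$ and $\Hm_{n-i}(X;R)$ are dual. For $n=2k$, it shows that $b_R$ is a form.

\begin{definition}
We denote by $w_R(X)\in W^\eps(R)$ the class of $(\Hm_k(X;R),b_R)$, and we write $w_q$ for $w_{\Z/q}$.
\end{definition}

The naturality of $b$ gives, for $\varphi\colon\Z/q\to\Z/q'$, the equality
\begin{equation}\label{equa:adjoint}
b_{\Z/q'}(\varphi_*x,y)/q'=b_{\Z/q}(x,\varphi^t_*y)/q\quad\text{in }\Q/\Z.
\end{equation}
Indeed, both sides are the image of $b(x,y)\in\Z/q\otimes\Z/q'$ by the map $\lambda\otimes\mu\mapsto\varphi(\lambda)\mu/q'=\lambda\varphi^t(\mu)/q$. Hence, if $X$ is $\Z/p^r$-Witt for infinitely many $r$, the functor $\Hm_k(X;-)$ is self-dual at $p$.

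\begin{proposition}\label{prop:invariance}
For $R\in\cR$, the class $w_R$ defines a homomorphism $\Omega^\cR_{2k}\to W^\eps(R)$.
\end{proposition}

\begin{proof}
The class $w_R$ is additive and changes sign with the orientation. Let $X=\partial W$ with $W$ compact and $R$-Witt. Add an open collar to $W$ and let $\cP$ be the complex $\cP_{\ov m}(R)=\cP_{D\ov m}(R)$ of the result. Its restriction to $X$ is the corresponding complex of $X$. Consider the exact sequence
$$H^k(W;\cP)\xrightarrow{\rho}H^k(X;\cP)\xrightarrow{\delta}H_c^{k+1}(W\menos X;\cP).$$
The first term is also $H^k(W\menos X;\cP)$, so the outer terms are perfectly paired by Proposition~\ref{prop:duality}. The compatibility of $\delta$ with products and traces gives $b_R(\rho x,y)=\pm\langle x,\delta y\rangle$. Therefore $(\im\rho)^\perp=\ker\delta=\im\rho$.
\end{proof}

\subsection{From an abelian group to test rings}
A bounded group $G$ is a direct sum of cyclic groups of prime power order \cite{Fuchs}. In this case $A(G)$ is finite, and $G$-Witt means $\Z/q$-Witt for all $q\in A(G)$. The unbounded case is handled by the next statement. The first half of its proof is familiar in the model theory of abelian groups, cf.\ \cite{Ziegler}.

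\begin{proposition}\label{prop:reduction}
Let $G$ be an unbounded group. There is a set of primes $B(G)$ with the following property. For any map $\nu\colon B(G)\to\{1,2,\dots\}$, set
$$\cR_\nu=\{\Q\}\cup\{\Z/q\mid q\in A(G)\}\cup\{\Z/p^r\mid p\in B(G),\ r\geq\nu(p)\}.$$
Then a compact pseudomanifold, with or without boundary, is $G$-Witt if, and only if, it is $\cR_\nu$-Witt for some $\nu$.
\end{proposition}

\begin{proof}
For each $p$, the module $G\otimes\Z_{(p)}$ has a basic submodule \cite[Chapter VI]{Fuchs}. This is a pure submodule, which is a direct sum of copies of $\Z_{(p)}$ and of groups $\Z/p^r$, and whose quotient is divisible. The quotient is thus a direct sum of copies of $\Q$ and $\Z/p^\infty$. Fix such decompositions for all $p$, and call their summands the \emph{constituents} of $G$. Let $B(G)$ be the set of primes for which $\Z_{(p)}$ or $\Z/p^\infty$ is a constituent.

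A finite constituent is pure in $G\otimes\Z_{(p)}$, hence a direct summand of it. It is also a direct summand of $G$, because the $p$-primary torsion of $G$ maps isomorphically onto the torsion of $G\otimes\Z_{(p)}$. Moreover, a coherent functor vanishes on $G$ if, and only if, it vanishes on all the constituents. This follows from its compatibility with localizations, pure exact sequences and direct sums.

We apply this to the functors $F_L=\Hm_j(L;-)$ of the links of dimension $2j$. If $F_L$ vanishes on $\cR_\nu$, it vanishes on all the constituents by Lemma~\ref{lem:coherent} iii). So $\cR_\nu$-Witt implies $G$-Witt.

We prove the converse by induction on the dimension. In a $G$-Witt space, each $F_L$ vanishes on $\Z/q$ for $q\in A(G)$, and on $\Q$ by Lemma~\ref{lem:coherent} ii). Let $p\in B(G)$. The induction hypothesis applies to $L$, so $F_L$ is self-dual at $p$. It vanishes on one of the groups $\Z_{(p)}$, $\Z/p^\infty$, and thus on $\Z/p^r$ for all large $r$, by Lemma~\ref{lem:coherent} iv) and iii). As there are finitely many strata, one value of $\nu(p)$ suits all the links.
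\end{proof}

%%%%%%%%%%%%%%%%%%%%
\section{Allowable polyhedra}\label{sec:polyhedra}

In this section, $X$ is a compact stratified pseudomanifold of dimension $2k\geq4$. We refer to \cite{RS} for the PL constructions.

\begin{definition}
A compact subpolyhedron $Z\subset X$ is \emph{allowable} if $\dim Z\leq k$ and if, for each singular stratum $S$ of codimension $c$,
\begin{equation}\label{equa:allowable}
\dim(Z\cap S)\leq k-c+\ov m(c).
\end{equation}
\end{definition}

Any $k$-cycle carried by such a $Z$ is an intersection cycle. So, for each open neighborhood $V$ of $Z$, there is a map $H_k(Z;M)\to \Hm_k(V;M)$, natural in $M$. Notice also that $\dim(Z\cap\Sigma)\leq k-2$.

\subsection{Realization of subfunctors}
\begin{definition}\label{def:family}
A \emph{family} is a finite sequence $\alpha$ of classes $\alpha_i\in \Hm_k(X;\Z/d_i)$, with $d_i\geq0$. We denote by $\Lambda_\alpha(M)\subset\Hm_k(X;M)$ the subgroup generated by the classes $\varphi_*\alpha_i$, for all $i$ and all $\varphi\colon\Z/d_i\to M$.
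\end{definition}

\begin{proposition}\label{prop:realization}
Suppose that $X\menos\Sigma$ is connected. For any family $\alpha$, there is an allowable polyhedron $Z$ such that, for every abelian group $M$, the image of $H_k(Z;M)\to\Hm_k(X;M)$ is $\Lambda_\alpha(M)$.
\end{proposition}

\begin{proof}
We first consider a single class $\alpha\in\Hm_k(X;\Z/d)$, which we may suppose non-zero.

\smallskip
$\bullet$ \emph{First step: An integral chain.}
Represent $\alpha$ by a simplicial cycle with allowable support, in a triangulation adapted to the strata. Lift it to an integral chain with the same support. After a subdivision, there is a $k$-simplex $\sigma_0\subset X\menos\Sigma$ disjoint from this support. Adding $d\sigma_0$, we obtain an integral chain
$$\xi=\sigma_1+\dots+\sigma_s,$$
written as a sum of oriented simplexes, with repetitions. The coefficients of $\partial\xi$ generate the ideal $d\Z$. So, for $\lambda\in M$,
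\begin{equation}\label{equa:lambda}
\lambda\,\partial\xi=0\iff d\lambda=0.
\end{equation}
When this holds, $\lambda\xi$ represents $\varphi_*\alpha$, where $\varphi\colon\Z/d\to M$ sends $1$ to $\lambda$.

\smallskip
$\bullet$ \emph{Second step: Separation of the simplexes.}
For each $i$, choose a $2k$-simplex having $\sigma_i$ as a face, and a point $u_i$ in its interior. The cone $Y_i=u_i*\partial\sigma_i$ is an oriented $k$-disc with boundary $\partial\sigma_i$, whose interior lies in the open $2k$-simplex.

For a generic choice of the points $u_i$, the interiors of two such discs meet in a finite set. To see this, let $\tau\subset\partial\sigma_i$ and $\tau'\subset\partial\sigma_j$ be $(k-1)$-faces, with $i\ne j$ and $u_i$, $u_j$ in the same $2k$-simplex. If $\tau$ and $\tau'$ meet, their vertices together with $u_i$ and $u_j$ are at most $2k+1$ affinely independent points, and $(u_i*\tau)\cap(u_j*\tau')=\tau\cap\tau'$. Otherwise, the two $k$-simplexes $u_i*\tau$ and $u_j*\tau'$ span an affine space of dimension $2k$, so they have at most one common point.

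\smallskip
$\bullet$ \emph{Third step: Tubes.}
The manifold $X\menos\Sigma$ is connected and the discs have codimension $k\geq2$. We can therefore join $Y_i$ to $Y_{i+1}$, for $1\leq i<s$, by disjoint arcs in $X\menos\Sigma$ which meet the discs only at their ends. The ends are chosen inside $k$-simplexes, away from the double points. Form the connected sum of the discs along thin tubes around these arcs. As the codimension is at least two, the tubes can be chosen compatible with the orientations.

We get a compact connected oriented $k$-manifold $Y$ and a PL map $g\colon Y\to X$. This map is injective on the interior of $Y$ outside a finite set, and the image of the interior does not meet $g(\partial Y)=\bigcup_i\partial\sigma_i$. The polyhedron $Z=g(Y)$ is allowable, since $Z\cap\Sigma$ is contained in the support of $\xi$.

As $k\geq2$, the double points identify no $(k-1)$-simplexes in the interior of $Y$. Hence any $k$-cycle of $Z$ with coefficients in $M$ is of the form $\lambda\, g_*[Y]$. The boundary of this chain is $\lambda\,\partial\xi$, and \eqref{equa:lambda} gives
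$$H_k(Z;M)=M[d]=\Hom(\Z/d,M).$$
Finally, $\xi-g_*[Y]$ is the boundary of an integral chain made of the simplexes $u_i*\sigma_i$ and of the solid tubes. This chain meets $\Sigma$ only in the support of $\xi$, so it is allowable. Thus $\lambda\,g_*[Y]$ represents $\varphi_*\alpha$, as required.

\smallskip
$\bullet$ \emph{Fourth step: Several classes.}
Let $Z_i$ be the polyhedron built for $\alpha_i$. By McCrory's general position theorem \cite{McCrory}, we can move these polyhedra successively by stratum-preserving PL isotopies so that, for $i\neq j$ and for every stratum $S$,
$$\dim(Z_i\cap Z_j\cap S)\leq\dim(Z_i\cap S)+\dim(Z_j\cap S)-\dim S.$$
Such isotopies preserve allowability and intersection homology classes. The right-hand side is at most $0$ for the regular stratum, and at most $2\ov m(c)-c<0$ for a singular one. So the sets $Z_i\cap Z_j$ are finite, and $Z=\bigcup_i Z_i$ satisfies $H_k(Z;M)=\bigoplus_i H_k(Z_i;M)$.
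\end{proof}

\subsection{Regular neighborhoods}
Let $Z$ be an allowable polyhedron. Choose a triangulation adapted to the strata in which $Z$ is a full subcomplex. Let $f\colon X\to[0,1]$ be the simplicial map with $f^{-1}(0)=Z$, and set
$$N=f^{-1}[0,1/2],\qquad N'=f^{-1}[1/2,1],\qquad E=f^{-1}(1/2).$$
The open set $f^{-1}\,]0,1[$ is a filtered product $E\times\,]0,1[$, and $E$ is a PL bicollared pseudomanifold. We write $\mathring N=N\menos E$ and $\mathring N'=N'\menos E$.

\begin{proposition}\label{prop:neighborhood}
For any test ring $R$, the map $H_k(Z;R)\to\Hm_k(\mathring N;R)$ is an isomorphism.
\end{proposition}

\begin{proof}
Its composition with $\Hm_k(\mathring N;R)\to H_k(\mathring N;R)\cong H_k(Z;R)$ is the identity. So it is injective, and it suffices to compare lengths.

Set $\cP=\cP_{D\ov m}(R)$. By Proposition~\ref{prop:duality}, the dual of $\Hm_k(\mathring N;R)$ is $H^k(\mathring N;\cP)$. The sets $f^{-1}[0,t[$ form a basis of neighborhoods of $Z$, and the restriction maps between them are isomorphisms. Hence this dual is $H^k(Z;\cP)$.

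Let $S$ be a singular stratum of codimension $c$. By (D2) and \eqref{equa:allowable}, the group $H^j_c(Z\cap S;\cP)$ is zero for
$$j>k-c+\ov m(c)+D\ov m(c)=k-2.$$
Thus $H^j(Z\cap\Sigma;\cP)=0$ for $j\geq k-1$. The same vanishing holds for the constant sheaf, since $\dim(Z\cap\Sigma)\leq k-2$. The exact sequences of the pair $(Z,Z\cap\Sigma)$ give
$$H^k(Z;\cP)\cong H_c^k(Z\menos\Sigma;R)\cong H^k(Z;R).$$
The last module is the dual of $H_k(Z;R)$, so the two lengths are equal.
\end{proof}

\subsection{The surgery}
\begin{proposition}\label{prop:surgery}
Let $\cR$ be a set of test rings and let $X$ be $\cR$-Witt, with $X\menos\Sigma$ connected. Suppose that there is a family $\alpha$ such that $\Lambda_\alpha(R)$ is a Lagrangian of $\Hm_k(X;R)$ for every $R\in\cR$. Then $[X]=0$ in $\Omega^\cR_{2k}$.
\end{proposition}

\begin{proof}
Let $Z$ be given by Proposition~\ref{prop:realization}. If $Z$ is empty, the modules $\Hm_k(X;R)$ are zero and Lemma~\ref{lem:cone} applies. Otherwise, let $N$, $N'$, $E$ be as above, and let $\mathtt cE$ be the closed cone on $E$. The space $E$ is $\cR$-Witt and of odd dimension, so $\mathtt cE$ is $\cR$-Witt.

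Attach $\mathtt cE\times[-1,1]$ to $X\times[0,1]$ along a bicollar $E\times[-1,1]\subset X\times\{1\}$. The result is an $\cR$-Witt bordism from $X$ to the disjoint union of
$$\widehat N=N\cup_E\mathtt cE\qquad\text{and}\qquad\widehat N'=N'\cup_E\mathtt cE.$$

Let $R\in\cR$. By Propositions~\ref{prop:realization} and~\ref{prop:neighborhood}, the image of $\Hm_k(\mathring N;R)$ in $\Hm_k(X;R)$ is $\Lambda_\alpha(R)$. Since $\mathring N$ and $\mathring N'$ are disjoint, the image of $\Hm_k(\mathring N';R)$ lies in $\Lambda_\alpha(R)^\perp=\Lambda_\alpha(R)$. So the pairing $b_R$ is identically zero on $\mathring N$ and on $\mathring N'$.

An allowable $k$-chain of $\widehat N$ avoids the apex, because $k-2k+\ov m(2k)=-1$. Therefore $\Hm_k(\mathring N;R)\to\Hm_k(\widehat N;R)$ is onto, and the pairing $b_R$ of $\widehat N$ is zero. This pairing is also non-singular, whence $\Hm_k(\widehat N;R)=0$. The same argument applies to $\widehat N'$. By Lemma~\ref{lem:cone}, the cones on $\widehat N$ and $\widehat N'$ are $\cR$-Witt, and they complete the null-bordism.
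\end{proof}

%%%%%%%%%%%%%%%%%%%%
\section{Simultaneous Lagrangians}\label{sec:lagrangian}

Let $X$ be a compact $\cR$-Witt space of dimension $2k\geq 4$, and set $F=\Hm_k(X;-)$. To a family $\alpha$, we associate a second subfunctor of $F$,
$$\Lambda_\alpha^\perp(M)=\{y\in F(M)\mid b(\alpha_i,y)=0 \text{ in } \Z/d_i\otimes M,\text{ for all }i\}.$$
Both $\Lambda_\alpha$ and $\Lambda_\alpha^\perp$ are coherent, as the image and the kernel of natural transformations between coherent functors. For a test ring $R$, the multiplication $R[d]\times R/dR\to R$ is a perfect pairing. Hence $\Lambda^\perp_\alpha(R)$ is exactly the orthogonal of $\Lambda_\alpha(R)$ for $b_R$.

\begin{definition}
A family $\alpha$ is \emph{almost Lagrangian} if $\Lambda_\alpha(R)$ is isotropic for every $R\in\cR$, and if the group
$$V_\alpha=\bigoplus_{R\in\cR}V_\alpha(R),\qquad V_\alpha(R)=\Lambda_\alpha^\perp(R)/\Lambda_\alpha(R),$$
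is finite.
\end{definition}

For such a family, $V_\alpha(R)$ is a form of class $w_R(X)$. The next lemma reduces an infinite set of coefficients to a finite one.

\begin{lemma}\label{lem:almost}
If $\Q\in\cR$ and $w_\Q(X)=0$, there exists an almost Lagrangian family. In particular, $w_R(X)=0$ for all but finitely many $R\in\cR$.
\end{lemma}

\begin{proof}
Choose a Lagrangian of $F(\Q)=F(\Z)\otimes\Q$. Let $\alpha$ be a finite system of generators of its full inverse image in $F(\Z)$, torsion included. The integers $b(\alpha_i,\alpha_j)$ are zero, so $\Lambda_\alpha\subset\Lambda^\perp_\alpha$ as functors. The quotient $F'=\Lambda^\perp_\alpha/\Lambda_\alpha$ is coherent, and the choice of $\alpha$ gives $F'(\Z)=0$. Therefore $F'(\Q)=0$ and $F'(\Z_{(p)})=0$ for every $p$.

By Lemma~\ref{lem:coherent} i), there are only finitely many primes $p$ for which some $F'(\Z/p^r)$ is non-zero. Let $p$ be one of them, and suppose that $\cR$ contains infinitely many rings $\Z/p^r$. The forms $F'(\Z/p^r)$ associated to these rings satisfy \eqref{equa:adjoint}, so $F'$ is self-dual at $p$. Lemma~\ref{lem:coherent} iv) and iii) give $F'(\Z/p^r)=0$ for all large $r$. Thus only finitely many of the groups $F'(R)$, $R\in\cR$, are non-zero, and these are finite.
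\end{proof}

The remaining step is the classical reduction of a form by a nilpotent ideal, cf.\ \cite{QSS}, applied to the ring of all homomorphisms between the coefficient groups.

\begin{proposition}\label{prop:lagrangian}
Suppose that $\cR$ is finite or contains $\Q$, and that $w_R(X)=0$ for every $R\in\cR$. Then there is a family $\alpha$ such that $\Lambda_\alpha(R)$ is Lagrangian for every $R\in\cR$.
\end{proposition}

\begin{proof}
Almost Lagrangian families exist: use Lemma~\ref{lem:almost} if $\Q\in\cR$, and the empty family otherwise. Choose one for which the order of $V=V_\alpha$ is minimal. We suppose $V\neq0$ and look for a contradiction.

Let $\cR'$ be the finite set of the rings $R\in\cR$ with $V_\alpha(R)\neq0$; they are all finite. The finite ring ${\rm End}_\Z(\bigoplus_{R\in\cR'}R)$ acts on $V$. Its radical $J$ consists of the matrices none of whose entries is an isomorphism. It is nilpotent and stable by transposition. We endow $V$ with the orthogonal sum of the pairings $b_{\Z/q}/q$, denoted by $(-,-)$. Let $a\geq0$ be the greatest integer such that $J^aV\neq0$. There are two cases.
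\begin{itemize}
\item If $a\geq1$, then \eqref{equa:adjoint} gives $(J^aV,J^aV)=(V,J^{2a}V)=0$. The submodule $J^aV$ is the sum of its intersections with the groups $V_\alpha(R)$. We choose $x\neq0$ in one of these intersections.
\item If $a=0$, take any $R=\Z/p^r$ in $\cR'$. The multiplication by $p$ on $R$ belongs to $J$, so $V_\alpha(R)$ is a non-zero form over $\F_p$. Its class is $w_R(X)=0$, hence it has a Lagrangian. We choose $x\neq0$ in this Lagrangian.
\end{itemize}
In both cases, we have found $R_0\in\cR'$ and $x\in V_\alpha(R_0)$ with
$$x\neq0,\qquad Jx=0,\qquad (x,x)=0.$$

Add to $\alpha$ a lift of $x$ in $\Lambda_\alpha^\perp(R_0)$, and call $\beta$ the new family. For $R\in\cR$, the quotient $\Lambda_\beta(R)/\Lambda_\alpha(R)$ is the subgroup of $V_\alpha(R)$ generated by the elements $\varphi_*x$, with $\varphi\colon R_0\to R$. If $R\neq R_0$, it is zero, because either $V_\alpha(R)=0$ or $\varphi\in J$. If $R=R_0$, it is the non-zero isotropic submodule $R_0x$. So $\beta$ is almost Lagrangian and $V_\beta$ is smaller than $V$, a contradiction.
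\end{proof}

%%%%%%%%%%%%%%%%%%%%
\section{Toric generators}\label{sec:toric}

An irreducible complex projective variety is a pseudomanifold which has a stratification with strata of even codimension. It is therefore Witt for all coefficients.

\subsection{Dimensions $4j$}
Let $k=2j\geq2$. For an integer $a\geq1$, let $P_a$ be the weighted projective space $\mathbb P(1,\dots,1,a)$ of complex dimension $k$. It is the one-point compactification of the total space $U$ of the line bundle $\mathcal O(a)$ over $\C P^{k-1}$.

\begin{proposition}\label{prop:Pa}
We have $w_\Q(P_a)=\langle a\rangle$. If $a=p^vu$ with $u$ prime to $p$, then
$$w_{p^r}(P_a)=\begin{cases}\langle u\rangle&\text{if $r-v$ is positive and odd,}\\0&\text{otherwise.}\end{cases}$$
\end{proposition}

\begin{proof}
The module $H_k(U;R)\cong R$ is generated by $\C P^j\subset\C P^{k-1}$, whose self-intersection in $U$ is $a$. Allowable $k$-chains avoid the point at infinity, so this module maps onto $\Hm_k(P_a;R)$. The form of $P_a$ is therefore the quotient of the pairing $(x,y)\mapsto axy$ on $R$ by its radical. This settles the case $R=\Q$.

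For $R=\Z/p^r$, the quotient is zero if $r\leq v$, and it is $\Z/p^{r-v}$ otherwise. If $r-v=2e$, the element $p^e$ generates a Lagrangian. If $r-v=2e+1$, the element $p^{e+1}$ generates an isotropic submodule. Its orthogonal is generated by $p^e$, whose square is $up^{r-1}$.
\end{proof}

\begin{corollary}\label{cor:Pa}
Let $u\geq1$ be prime to $p$ and let $r\geq1$. The class $[P_{p^{r-1}u}]-[P_{p^{r+1}u}]$ has invariant $w_{p^r}=\langle u\rangle$, and its invariants for all the other test rings are zero.
\end{corollary}

\subsection{Dimensions $4j+2$}
Here we fix $R=\Z/2^s$. For a compact $R$-Witt space $X$ of even dimension, set
$$\chi_s(X)=\sum_i(-1)^i\,\ell\big(\Hm_i(X;R)\big).$$
By duality, $w_{2^s}(X)$ is the class of $\chi_s(X)$ modulo~2. Let $\chi_s(X,x)$ be the alternating sum of the lengths of the stalk cohomology of $\cP_{\ov m}(R)$ at $x$. The additivity of cohomology with compact supports gives
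\begin{equation}\label{equa:euler}
\chi_s(X)=\sum_S\chi_c(S)\,\chi_s(X,x_S),
\end{equation}
where $S$ runs over the strata, $x_S\in S$, and $\chi_c$ is the Euler characteristic with compact supports. We first compute the local terms at a quotient singularity.

\begin{lemma}\label{lem:stalk}
Let $\Gamma$ be a finite group of diagonal automorphisms of $\C^3$, no non-trivial element of which fixes a plane. Let $\Gamma_i$ be the pointwise stabilizer of the $i$-th axis, and let
${\rm res}\colon H^2(\Gamma;R)\to\bigoplus_{i=1}^3H^2(\Gamma_i;R)$ be the restriction. Then
$$\chi_s(\C^3/\Gamma,0)=s-\ell(H^1(\Gamma;R))+\ell(H^2(\Gamma;R))-\ell(\im{\rm res}).$$
\end{lemma}

\begin{proof}
Set $V=(\C^3\menos0)/\Gamma$, and let $\jmath\colon U\to V$ be the complement of the images of the axes. The complement of the axes in $\C^3$ is 2-connected and $\Gamma$ acts freely on it. Thus $H^i(U;R)=H^i(\Gamma;R)$ for $i\leq2$.

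Since $\ov m(4)=1$ and $\ov m(6)=2$, the stalk cohomology at $0$ is $H^i(V;\tau_{\leq1}\mathbf R\jmath_*R)$ for $i\leq2$, and it is zero for $i>2$. This group is $H^i(U;R)$ for $i\leq1$. For $i=2$, it is the kernel of
$$H^2(U;R)\to H^0(V;\mathbf R^2\jmath_*R).$$
The sheaf $\mathbf R^2\jmath_*R$ is supported by the three punctured axes. On the $i$-th one, it is a local system with stalk $H^2(S^3/\Gamma_i;R)=H^2(\Gamma_i;R)$. So the kernel above is that of ${\rm res}$.
\end{proof}

Let $r\geq1$ and $d=2^r$. In the lattice $\Z^3$, consider the primitive vectors
$$v_0=(-1,-1,-2),\quad v_1=(0,0,1),\quad v_2=(d,0,1),\quad v_3=(0,d,1).$$
They satisfy the positive relation $dv_0+(2d-2)v_1+v_2+v_3=0$. Thus they are the vertices of a tetrahedron containing the origin in its interior. Let $T_r$ be the projective toric threefold defined by the cones over its faces \cite{Fulton}.

\begin{proposition}\label{prop:Tr}
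For all $r,s\geq1$, we have $\chi_s(T_r)=4(s-\min(r,s))-\delta_{rs}$, where $\delta_{rs}$ is the Kronecker symbol.
\end{proposition}

\begin{proof}
Set $\mu=\min(r,s)=\ell(R[d])=\ell(R/dR)$. We apply \eqref{equa:euler} to the stratification by orbits. An orbit of positive dimension has Euler characteristic zero, so only the four fixed points contribute.

The chart of a maximal cone is $\C^3/\Gamma$, where $\Gamma$ is the quotient of $\Z^3$ by the three generators of the cone \cite[Section 2.2]{Fulton}. No non-trivial element fixes a plane, because the generators are primitive. The three stabilizers $\Gamma_i$ are the images of the lattice points of the planes spanned by two generators.

\smallskip
$\bullet$ \emph{The cone $(v_1,v_2,v_3)$.}
The first two coordinates identify $\Gamma$ with $(\Z/d)^2$. The stabilizers are cyclic of order $d$, generated by $(1,0)$, $(0,1)$ and $(1,-1)$. We have $\ell(H^1(\Gamma;R))=2\mu$. The exact sequence
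$$0\to\Ext(\Gamma,R)\to H^2(\Gamma;R)\to\Hom(\textstyle\bigwedge^2\Gamma,R)\to0$$
gives $\ell(H^2(\Gamma;R))=3\mu$. It also shows that $H^2(\Gamma;R)$ is generated by $\Ext(\Gamma,R)=(R/dR)^2$ and by the bilinear cocycles
$$c_t\big((x,y),(x',y')\big)=t\,xy',\qquad t\in R[d].$$

For a cyclic group of order $d$ with generator $g$, the second cohomology is identified with $R/dR$ by $c\mapsto\sum_{i=0}^{d-1}c(ig,g)$. In these coordinates, the restriction to the three stabilizers sends $(a,a')\in\Ext(\Gamma,R)$ to $(a,a',a-a')$, and it sends $c_t$ to
$$\big(0,\,0,\,-t\,d(d-1)/2\big).$$
As $d-1$ is odd, the length of $\im{\rm res}$ is $2\mu$ plus the length of the image of $(d/2)R[d]$ in $R/dR$. We determine this last image.
\begin{itemize}
\item[--] If $s<r$, then $(d/2)R=0$ and the image is zero.
\item[--] If $s>r$, then $(d/2)R[d]=2^{s-1}R\subset dR$ and the image is zero.
\item[--] If $s=r$, then $R[d]=R$ and $dR=0$, so the image $2^{s-1}R$ has length one.
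\end{itemize}
By Lemma~\ref{lem:stalk}, the local term is $s-2\mu+3\mu-(2\mu+\delta_{rs})=s-\mu-\delta_{rs}$.

\smallskip
$\bullet$ \emph{The three cones $(v_0,v_i,v_j)$.}
Modulo 2, we have $v_0\equiv(1,1,0)$ and $v_i\equiv v_j\equiv(0,0,1)$. So $\Gamma/2\Gamma=\Z/2$, and the 2-primary part of $\Gamma$ is cyclic. Hence $H^1(\Gamma;R)$ and $H^2(\Gamma;R)=\Ext(\Gamma,R)$ have the same length.

The stabilizers associated to $(v_0,v_i)$ and $(v_0,v_j)$ have odd order, since these pairs are independent modulo 2. The one associated to $(v_i,v_j)$ is cyclic of order $d$, as in the first chart. The restriction $\Ext(\Gamma,R)\to\Ext(\Z/d,R)$ is onto, so $\ell(\im{\rm res})=\mu$. The local term is $s-\mu$.

\smallskip
The sum of the four local terms is the announced value.
\end{proof}

\begin{corollary}\label{cor:Tr}
For $j\geq1$, the variety $T_r\times\C P^{2j-2}$, of real dimension $4j+2$, satisfies $w_{2^s}=\delta_{rs}$ for all $s\geq1$.
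\end{corollary}

\begin{proof}
By \eqref{equa:euler}, the product with $\C P^{2j-2}$ multiplies $\chi_s$ by the odd number $2j-1$.
\end{proof}

\begin{remark}
The form of $T_r$ over $\Z/2^r$ is skew-symmetric, and it cannot be alternating since its length is odd. This is in contrast with oriented manifolds of dimension $4j+2$. For $r=1$, it should be kept in mind when comparing with the treatment of orientable Witt spaces by Wu classes in \cite{GP}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%
\section{Witt bordism is a sum of Witt groups}\label{sec:proof}

\subsection{Sets of test rings}
Let $\cR$ be a set of test rings. In dimension $4j$, and if $\Q\in\cR$, we correct the invariants with the residues \eqref{equa:residue} and set
$$\widetilde w_{\Z/q}=w_q-\partial_q\circ w_\Q,\qquad\widetilde w_\Q=w_\Q.$$
In all the other cases, we set $\widetilde w_R=w_R$.

\begin{theorem}\label{thm:test}
Let $\cR$ be a set of test rings which is finite or contains $\Q$. For $k\geq2$, the invariants $\widetilde w_R$ define an isomorphism
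$$\Omega_{2k}^\cR\xrightarrow{\ \cong\ }\bigoplus_{R\in\cR}W^\eps(R).$$
The group $\Omega_{2k}^\cR$ is generated by the varieties $P_a$ if $k$ is even, and by the varieties $T_r\times\C P^{k-3}$ if $k$ is odd.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:invariance}, we have a homomorphism to the product of the groups $W^\eps(R)$.

\smallskip
$\bullet$ \emph{It takes its values in the direct sum.}
We may suppose $\Q\in\cR$. For $k$ odd, $w_\Q$ is zero and Lemma~\ref{lem:almost} applies. For $k$ even, the comparison of Proposition~\ref{prop:Pa} with \eqref{equa:residue} shows that $\widetilde w_{\Z/q}(P_a)=0$ unless $q$ divides $a$. The classes $w_\Q(P_a)$ generate $W(\Q)$. So any bordism class is the sum of a combination of the $[P_a]$ and of a class with $w_\Q=0$, to which Lemma~\ref{lem:almost} applies.

\smallskip
$\bullet$ \emph{It is injective.}
If all the $\widetilde w_R(X)$ vanish, so do all the $w_R(X)$. Connected sums at regular points do not change the bordism class, so we may suppose that $X\menos\Sigma$ is connected. Propositions~\ref{prop:lagrangian} and~\ref{prop:surgery} give $[X]=0$.

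\smallskip
$\bullet$ \emph{It is onto.}
For $k$ even, the classes of Corollary~\ref{cor:Pa} map onto generators of the summands $W(\Z/q)$, and the classes $w_\Q(P_a)$ generate $W(\Q)$. For $k$ odd, the only non-zero summands are the groups $W^-(\Z/2^r)$, and we use Corollary~\ref{cor:Tr}. This also proves the assertion on generators.
\end{proof}

\subsection{Proof of the Main Theorem}
In dimension 0, the spaces and the bordisms are manifolds, and $\Omega_0^G=\Z$. In odd dimensions, every $G$-Witt space bounds its cone by Lemma~\ref{lem:cone}.

A compact pseudomanifold of dimension 2 is a closed oriented surface with finitely many identifications of points. Its group $\Hm_1$ is the first homology group of the surface. Surgeries on circles of the regular part transform the surface into a union of spheres, and Lemma~\ref{lem:cone} applies. So $\Omega_2^G=0$.

Let $k\geq2$. If $G$ is bounded, we apply Theorem~\ref{thm:test} to the finite set $\{\Z/q\mid q\in A(G)\}$. If $G$ is unbounded, Proposition~\ref{prop:reduction}, applied to spaces and to bordisms, gives
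$$\Omega^G_{2k}=\varinjlim_\nu\,\Omega_{2k}^{\cR_\nu}.$$
The maps $\nu$ are directed by the pointwise order, and $\cR_\nu$ decreases when $\nu$ increases. Under the isomorphisms of Theorem~\ref{thm:test}, the transition maps are the projections between direct sums. An element has finitely many non-zero components, and those indexed outside
$$\bigcap_\nu\cR_\nu=\{\Q\}\cup\{\Z/q\mid q\in A(G)\}$$
disappear for a large enough $\nu$. We conclude that
$$\Omega_{2k}^G\cong W^\eps(\Q)\oplus\bigoplus_{q\in A(G)}W^\eps(\Z/q),$$
with the same toric generators. The values of the Witt groups recalled in Subsection~\ref{subsec:witt} give the statement. \hfill$\square$

\medskip
Formula \eqref{equa:universal} is Theorem~\ref{thm:test} for the set of all test rings. The threefold mentioned in the introduction is $T_2$. Its class is zero when $\cR$ is the set of all prime fields, whereas $w_4(T_2)\neq0$.

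\subsection{The homology theories}
The class of $G$-Witt spaces is defined by a local condition which holds for $X\times\R$ exactly when it holds for $X$. So the bordism groups $\Omega_*^G(Y)$ of maps to a space $Y$ form a homology theory \cite{Akin}. The Main Theorem determines this theory at all primes, by the arguments used in \cite{Siegel} and \cite[Section 4.5]{FrK}.

\begin{corollary}
Let $Y$ be a CW complex. The group $\Omega_n^G(Y)\otimes\Z[1/2]$ is isomorphic to $ko_n(Y)\otimes\Z[1/2]$ if $G$ is unbounded, and to $H_n(Y;\Z[1/2])$ if $G$ is bounded. In both cases,
$$\Omega_n^G(Y)\otimes\Z_{(2)}\cong\bigoplus_{i+j=n}H_i(Y;\Omega_j^G\otimes\Z_{(2)}).$$
\end{corollary}

\begin{proof}
If $G$ is unbounded, a $G$-Witt space is $\Q$-Witt, which gives a natural transformation $\Omega^G_*\to\Omega_*^\Q$. If $G$ is bounded, we use the transformation $\Omega_*^G\to H_*(-;\Z)$ given by fundamental classes. The groups $W(\F_p)$ being 2-groups, the Main Theorem shows that these transformations are isomorphisms on a point after inverting 2. They are thus isomorphisms on $Y$. Siegel proved that $\Omega_*^\Q\otimes\Z[1/2]\cong ko_*\otimes\Z[1/2]$, whence the first assertion.

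The product with oriented manifolds makes the spectrum $\mathbf E$ representing $\Omega_*^G$ a retract of $\mathbf{MSO}\wedge\mathbf E$. At the prime 2, the latter is a wedge of Eilenberg--MacLane spectra, and so is any of its retracts, cf.\ \cite{TW}. This gives the second assertion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Akin} E.~Akin, \emph{Stiefel--Whitney homology classes and bordism}, Trans. Amer. Math. Soc. \textbf{205} (1975), 341--359.

\bibitem{Auslander} M.~Auslander, \emph{Coherent functors}, Proc. Conf. Categorical Algebra (La Jolla, 1965), Springer, 1966, 189--231.

\bibitem{Borel} A.~Borel et al., \emph{Intersection cohomology}, Progress in Mathematics 50, Birkh\"auser, 1984.

\bibitem{CST} D.~Chataur, M.~Saralegi-Aranguren and D.~Tanr\'e, \emph{A reasonable notion of dimension for singular intersection homology}, arXiv preprint, November 2022.

\bibitem{FrSing} G.~Friedman, \emph{Singular chain intersection homology for traditional and super-perversities}, Trans. Amer. Math. Soc. \textbf{359} (2007), 1977--2019.

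\bibitem{FrK} G.~Friedman, \emph{Intersection homology with field coefficients: $K$-Witt spaces and $K$-Witt bordism}, Comm. Pure Appl. Math. \textbf{62} (2009), 1265--1292. Corrigendum, arXiv:1208.4643.

\bibitem{Fr2} G.~Friedman, \emph{$K$-Witt bordism in characteristic 2}, arXiv:1208.3683.

\bibitem{FriedmanBook} G.~Friedman, \emph{Singular intersection homology}, Cambridge University Press, 2020.

\bibitem{Fuchs} L.~Fuchs, \emph{Infinite abelian groups, Vol. I}, Academic Press, 1970.

\bibitem{Fulton} W.~Fulton, \emph{Introduction to toric varieties}, Annals of Mathematics Studies 131, Princeton University Press, 1993.

\bibitem{Goresky} M.~Goresky, \emph{Intersection homology operations}, Comment. Math. Helv. \textbf{59} (1984), 485--505.

\bibitem{GM1} M.~Goresky and R.~MacPherson, \emph{Intersection homology theory}, Topology \textbf{19} (1980), 135--162.

\bibitem{GM2} M.~Goresky and R.~MacPherson, \emph{Intersection homology II}, Invent. Math. \textbf{72} (1983), 77--129.

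\bibitem{GP} M.~Goresky and W.~Pardon, \emph{Wu numbers of singular spaces}, Topology \textbf{28} (1989), 325--367.

\bibitem{GS} M.~Goresky and P.~Siegel, \emph{Linking pairings on singular spaces}, Comment. Math. Helv. \textbf{58} (1983), 96--110.

\bibitem{King} H.~C. King, \emph{Topological invariance of intersection homology without sheaves}, Topology Appl. \textbf{20} (1985), 149--160.

\bibitem{McCrory} C.~McCrory, \emph{Stratified general position}, Algebraic and geometric topology (Santa Barbara, 1977), Lecture Notes in Math. 664, Springer, 1978, 142--146.

\bibitem{MH} J.~Milnor and D.~Husemoller, \emph{Symmetric bilinear forms}, Springer, 1973.

\bibitem{Pardon} W.~Pardon, \emph{Intersection homology Poincar\'e spaces and the characteristic variety theorem}, Comment. Math. Helv. \textbf{65} (1990), 198--233.

\bibitem{QSS} H.-G. Quebbemann, W.~Scharlau and M.~Schulte, \emph{Quadratic and Hermitian forms in additive and abelian categories}, J. Algebra \textbf{59} (1979), 264--289.

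\bibitem{RS} C.~P. Rourke and B.~J. Sanderson, \emph{Introduction to piecewise-linear topology}, Springer, 1972.

\bibitem{Siegel} P.~H. Siegel, \emph{Witt spaces: a geometric cycle theory for $KO$-homology at odd primes}, Amer. J. Math. \textbf{105} (1983), 1067--1105.

\bibitem{TW} L.~Taylor and B.~Williams, \emph{Surgery spaces: formulae and structure}, Algebraic topology (Waterloo, 1978), Lecture Notes in Math. 741, Springer, 1979, 170--195.

\bibitem{Ziegler} M.~Ziegler, \emph{Model theory of modules}, Ann. Pure Appl. Logic \textbf{26} (1984), 149--213.

\end{thebibliography}

\end{document}
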